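\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\head}[1]{\medskip\noindent\textit{#1:}}
\newcommand{\QED}{\hfill\textit{QED}\medskip}

\begin{document}

\title{Efficient classical simulation of Gaussian semigroup processes
  with Wigner-negative inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Gaussian optical processes with measurement and feedforward can be
  simulated efficiently when their inputs have non-negative Wigner
  functions.  We show that this condition is not the limit of
  classical simulation.  An explicit finite-energy state on a constant
  number of modes is given whose Wigner function takes negative
  values, yet for which every Gaussian process on any number of copies
  can be sampled exactly in expected polynomial time.  Squeezing,
  Gaussian ancillas, connectivity and feedforward are unrestricted,
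  and the process may be noiseless.  The simulator changes its
  operator ordering after each measurement, and chooses the ordering
  by solving a Kadison--Singer selection problem.  When feedforward
  acts only on displacements, a two-mode state suffices, given two
  bits of circuit-dependent advice per pair of modes.  Hence neither
  Wigner negativity nor contextuality of a physical state is
  sufficient for a computational speedup with Gaussian optics.
\end{abstract}

\section{Introduction}

Beam splitters, squeezers, amplifiers and homodyne detectors are the
standard tools of optical quantum information processing.  The maps
that they implement form the \emph{Gaussian semigroup}.  A process that
applies these maps to a Gaussian state can be simulated efficiently on
a classical computer, even if each map is chosen according to earlier
measurement results~\cite{BSBN,Bar03}.  With suitable non-Gaussian
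inputs, the same maps are universal for quantum
computation~\cite{GKP,Baragiola}.  It is therefore important to know
which inputs leave them classically simulatable.

The most general answer that covers the whole semigroup is due to Mari
and Eisert~\cite{ME} and Veitch et al~\cite{VWFE}: it suffices that the
inputs have non-negative Wigner functions that can be sampled.  There
is a good reason to suspect that this answer is final.  Wigner
negativity is equivalent to contextuality for quadrature
measurements~\cite{BCE}, so no larger class of states has a
noncontextual hidden variable model.

Existing methods that admit negativity give up either generality or
efficiency.  Other operator orderings can be used when the particular
circuit and detectors contain enough noise~\cite{RRC,FDTW}.  Some
circuits with large negativity are simulatable~\cite{GCFF,CFF}, but
they use ideal code states and a restricted set of operations.  In
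particular, ideal Gottesman--Kitaev--Preskill states become universal
once vacuum ancillas are allowed~\cite{Baragiola}.  Algorithms based on
negativity~\cite{PWB}, stellar rank~\cite{CW} or Gaussian
decompositions~\cite{DK} have costs exponential in the number of
non-Gaussian inputs.  Oh and Lim~\cite{OL} treat many such inputs in
polynomial time, but estimate mean values and allow only a constant
number of adaptive measurements.  (For qudit phase spaces that extend
Wigner positivity, see~\cite{ZH}.)  To our knowledge, no physical
Wigner-negative state was known whose copies remain efficiently
simulatable under all Gaussian processes.

In this paper, we construct such a state.  We prove a simulation
theorem for inputs whose Wigner function becomes non-negative when it
is broadened along any \emph{one} quadrature and sharpened along all
the others.  This condition is compatible with negativity.  To use it,
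the simulator must select one quadrature from each input so that no
combination of the selected quadratures is close to being measured.
Such selections exist by the solution of the Kadison--Singer
problem~\cite{MSS}, which has recently been made
algorithmic~\cite{EJ,Kath}.  We show how to update the selection, along
with a sampled phase-space point, as feedforward reveals each new
measurement.

Two earlier ideas are used.  Trading the ordering of the input against
Gaussian noise in the transition kernel is due to Rahimi-Keshari, Ralph
and Caves~\cite{RRC}.  Maintaining a sample by local conditional
resampling is similar to the gate-by-gate method of Bravyi, Gosset and
Liu~\cite{BGL}.

\section{Phase-Space Description of Adaptive Gaussian Processes}

Consider $n$ blocks of $r$ modes each, in a product state
$\rho_1\otimes\cdots\otimes\rho_n$ whose Wigner function $W$ is a
Schwartz function.  Collect the $2rn$ quadratures in a vector $\hat z$
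with $[\hat z_a,\hat z_b]=2i\Sigma_{ab}$, where $\Sigma$ is the standard
symplectic matrix.  In these units the vacuum has covariance matrix
$I$.  We write $\chi_\rho(k)=\mathrm{Tr}\,\rho\,e^{ik\cdot\hat z}$ for
the characteristic function, $\gamma_\Gamma$ for the centred normal
density with covariance $\Gamma$, and $e_a$ for the coordinate vectors.
Matrix norms are operator norms, and $M_{SS'}$ is the submatrix of $M$
with rows in $S$ and columns in $S'$.

Gaussian states, channels and measurements can all be realized with
vacuum ancillas, Gaussian unitaries and homodyne detection~\cite{Weed}.
We group the ancillas into blocks of $r$ modes and count them among the
$n$ blocks.  A \emph{Gaussian semigroup process} then has $T\le rn$
rounds.  In each round, a polynomial-time classical controller uses the
earlier outcomes to choose a Gaussian unitary on the unmeasured modes,
and one of these modes is then measured by homodyne detection.  To
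simulate the process is to sample its whole measurement record.  As
in~\cite{Bar03} and the infinite-precision algorithm of~\cite{VWFE}, we
work with exact real numbers.  Arithmetic, comparisons, elementary
functions, and uniform and normal random variables have unit cost.

In the Heisenberg picture, round $t$ measures $u_t\cdot\hat z$ plus a
known constant, where $u_t$ depends on the earlier outcomes.  These
observables are quadratures of distinct output modes, so they commute
and are linearly independent.  Subtracting the constants and applying
the Gram--Schmidt procedure only relabels each outcome, invertibly, in
terms of the earlier ones.  We may therefore assume that the matrix
$U=U_t$ with rows $u_1,\ldots,u_t$ obeys $UU^T=I$ and $U\Sigma U^T=0$.

We call $\Pi=U^TU$ a \emph{measurement projector}.  The projectors $\Pi$
and $\Sigma\Pi\Sigma^T$ are orthogonal to each other, so their sum is
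at most $I$.  For the two quadratures $q,p$ of any mode, this gives
\begin{equation}
  \label{eq:half}
  \Pi_{qq}+\Pi_{pp}\le 1\,.
\end{equation}
By the Born rule in the Wigner representation, the record
$y=(y_1,\ldots,y_t)$ has density $f_{U_t(y)}(y)$, where
\begin{equation}
  \label{eq:born}
  f_U(y)=\int W(z)\,\delta(y-Uz)\,dz\,.
\end{equation}

We now specify the inputs.  Fix $0<s\le1$ and $1<\theta<2$.  A state
$\rho$ of one block is \emph{$(s,\theta)$-positive} if, for every
$a\in\{1,\ldots,2r\}$, the function
\begin{equation}
  \label{eq:def}
  \chi_\rho(k)\,\exp\Big[\frac s2\big(|k|^2-\theta k_a^2\big)\Big]
\end{equation}
is the characteristic function of a probability measure $\mu_a$.  It is
\emph{samplable} if, given a matrix $B$ and a vector $w$, the measure
proportional to $e^{-|Bh-w|^2/2}\mu_a(dh)$ can be sampled in expected
polynomial time.  This is a sampling problem in the fixed dimension
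$2r$.  The vacuum has both properties, since its $\mu_a$ are (possibly
degenerate) Gaussians.

At the endpoint $s=0$, condition~(\ref{eq:def}) would be Wigner
positivity.  At $s=1$, it says that the Glauber--Sudarshan $P$ function
becomes non-negative when noise of variance $\theta$ is added to any
one quadrature.  The Wigner function is obtained from $P$ by adding
noise of variance $1$ to every quadrature.  That is much more noise in
total, but it has lighter tails, and the following example exploits
this.

\head{Lemma 1} For any $r\ge1$ and $1<\theta<2$, put
$\kappa^2=4\ln(8r)/(\theta-1)$ and $\nu=\kappa^2+1$.  There is a
finite-energy state $\rho_{r,\theta}$ of $r$ modes with Wigner function
\begin{equation}
  \label{eq:state}
  W(z)\;\propto\; e^{-|z|^2/2\nu}\sum_{a=1}^{2r}\big(\cosh\kappa z_a-2\big)\,.
\end{equation}
It has $W(0)<0$, and it is $(1,\theta)$-positive and samplable.

\head{Proof} Let $\tau_\xi$ be the thermal state with covariance $\nu I$
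and mean $\xi$.  With $c=4re^{-\kappa^2\nu/2}$, which is less than $2r$,
define
\begin{equation}
  \label{eq:mixture}
  (2r-c)\,\rho_{r,\theta}=\frac12\sum_{a=1}^{2r}
  \big(\tau_{\kappa\nu e_a}+\tau_{-\kappa\nu e_a}\big)-c\,\tau_0\,.
\end{equation}
Then $\rho_{r,\theta}$ has unit trace, finite energy and the Wigner
function~(\ref{eq:state}), with a positive constant of proportionality.
In particular, $W(0)<0$.

To see that $\rho_{r,\theta}\ge0$, we use the identity
\begin{equation}
  \label{eq:tilt}
  \tau_0^{1/2}\,e^{\lambda\hat z_a}\,\tau_0^{1/2}
  =e^{\lambda^2\nu/2}\,\tau_{\lambda\sqrt{\nu^2-1}\,e_a}
\end{equation}
between quadratic forms on finite combinations of Fock states.  It is
enough to check it for one mode, with $\hat z_a=\hat a+\hat a^\dagger$,
$\tau_0=(1-x)x^{\hat a^\dagger\hat a}$ and $\nu=(1+x)/(1-x)$.  In a
coherent state $|\alpha\rangle$, both sides have the expectation value
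\[
  (1-x)\exp\big[\lambda^2/2+\lambda\sqrt x\,(\alpha+\bar\alpha)
  -(1-x)|\alpha|^2\big]\,,
\]
and this function determines all Fock matrix elements.

Take $\lambda=\kappa\nu/\sqrt{\nu^2-1}$.  The right side
of~(\ref{eq:mixture}) becomes
\[
  e^{-\kappa^2\nu/2}\,\tau_0^{1/2}\Big[e^{-(\lambda^2-\kappa^2)\nu/2}
  \sum_a\cosh\lambda\hat z_a-4r\Big]\tau_0^{1/2}\,.
\]
Here $(\lambda^2-\kappa^2)\nu=\kappa^2\nu/(\nu^2-1)\le1$.  Since
$\cosh x\ge1+x^2/2$ and $\hat q^2+\hat p^2\ge2$, we have
$\sum_a\cosh\lambda\hat z_a\ge2r(1+\lambda^2/2)$.  This is at least
$10r$, because $\lambda^2\ge\kappa^2>8$.  As $10e^{-1/2}>4$, the bracket
is positive.

For $s=1$, the measure $\mu_a$ is obtained from~(\ref{eq:mixture}) by
replacing each $\tau_\xi$ with $\gamma_C(h-\xi)$, where
$C=(\nu-1)I+\theta e_ae_a^T$.  The two terms displaced along $e_a$
together contribute
\[
  \gamma_C(h)\,e^{-\kappa^2\nu^2/[2(\nu+\theta-1)]}
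  \cosh\frac{\kappa\nu h_a}{\nu+\theta-1}
  \;\ge\;\gamma_C(h)\,e^{-\kappa^2\nu/2}\,e^{\kappa^2(\theta-1)/4}
  \;=\;2c\,\gamma_C(h)\,,
\]
where we used $\nu/(\nu+\theta-1)\ge1/2$.  The negative term
$-c\gamma_C(h)$ thus cancels at most half of the sum of the positive
terms at any point, so $\mu_a\ge0$.

The same pointwise comparison holds after multiplication by
$e^{-|Bh-w|^2/2}$.  The positive terms then form an explicit mixture of
$4r$ Gaussians.  Rejection sampling from this mixture is exact and
accepts with probability at least $1/2$.  \QED

A \emph{selection} $S$ is a set containing one quadrature index from
each block.  For $(s,\theta)$-positive inputs, let $\mu_S$ be the
product of the corresponding measures, and let $P_S$ be the coordinate
projector onto $S$.  Define
\begin{equation}
  \label{eq:gamma}
  \Gamma(U,S)=s\,\big(I-\theta\,UP_SU^T\big)\,.
\end{equation}
Because $\|UP_SU^T\|=\|\Pi_{SS}\|$, this matrix is positive definite
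exactly when $\|\Pi_{SS}\|<1/\theta$.  In that case we call $S$
\emph{admissible} for $U$.

\head{Lemma 2} If $S$ is admissible for $U$, then
\begin{equation}
  \label{eq:rep}
  f_U(y)=\int\mu_S(dh)\,\gamma_{\Gamma(U,S)}(y-Uh)\,.
\end{equation}
Suppose that $S'$ is also admissible, and differs from $S$ only in block
$i$, where it selects $a'$ instead of $a$.  Let $U^{(i)}$ consist of the
columns of $U$ in that block.  Then, for every $w$,
\begin{equation}
  \label{eq:switch}
  \int\mu_a(dh_i)\,\gamma_{\Gamma(U,S)}(w-U^{(i)}h_i)
  =\int\mu_{a'}(dh_i)\,\gamma_{\Gamma(U,S')}(w-U^{(i)}h_i)\,.
\end{equation}

\head{Proof} All four expressions are continuous probability densities,
so it suffices to compare their characteristic functions at each
$k\in\mathbb R^t$.  Put $g=U^Tk$, so that $|g|=|k|$, and let $g^{(i)}$
be the part of $g$ in block $i$.  The Gaussian $\gamma_{\Gamma(U,S)}$
contributes the factor
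$\exp[-\frac s2(|g|^2-\theta\sum_{b\in S}g_b^2)]$.  A block $i$ with
selected index $a$ contributes
$\chi_{\rho_i}(g^{(i)})\exp[\frac s2(|g^{(i)}|^2-\theta g_a^2)]$.

In~(\ref{eq:rep}) all blocks contribute and the exponentials cancel.
What remains is $\prod_i\chi_{\rho_i}(g^{(i)})$, the characteristic
function of $f_U$.  In~(\ref{eq:switch}) only block $i$ contributes.
The terms in $g_a^2$ cancel, so the result does not depend on $a$.
\QED

No single selection is admissible for every $U$, since the process may
measure a selected quadrature directly.  The selection must therefore
change as the process runs.  Eq.~(\ref{eq:switch}) allows it to change
in one block at a time, provided that every intermediate selection is
admissible.

\section{Selection of Quadratures}

We rely on two algorithms from the literature.

The first is the constructive Kadison--Singer theorem of Ezeunala and
Jiang~\cite[Theorem~1.1]{EJ}.  Given rational Hermitian matrices $H_b$
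of rank at most one, it finds in deterministic polynomial time signs
$\sigma_b=\pm1$ such that
\begin{equation}
  \label{eq:KS}
  \Big\|\sum_b\sigma_bH_b\Big\|\le13\,\Big\|\sum_bH_b^2\Big\|^{1/2}.
\end{equation}
Any absolute constant in place of $13$ would serve our purpose.

The second is the constructive local lemma of Moser and
Tardos~\cite{MT}.  Consider finitely many events, each determined by
some of a finite set of independent variables.  Suppose that there are
numbers $x_{\mathcal B}\in(0,1)$ with
\begin{equation}
  \label{eq:LLL}
  \Pr(\mathcal B)\le x_{\mathcal B}\prod_{\mathcal B'}(1-x_{\mathcal B'})
\end{equation}
for each event $\mathcal B$, where the product is over the other events
that share a variable with $\mathcal B$.  Repeatedly resampling the
variables of an event that holds then reaches an assignment in which
none holds.  The expected number of resamplings is at most
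$\sum x_{\mathcal B}/(1-x_{\mathcal B})$.

The bound~(\ref{eq:KS}) will be applied to short vectors, so we first
pass to a submatrix with short rows.  Such a step is familiar in the
theory of matrix paving~\cite{BHKW}.  We need a version that retains
elements of every block.

\head{Lemma 3} For each $0<\eta<1$ there is an integer $D$ with the
following property.  Let $(w_{vb})$ be a non-negative matrix with row
sums at most $2$ and column sums at most $3$, whose columns are
partitioned into groups of size $D$.  In expected polynomial time, one
can find a set $E$ with one column from each group such that
\begin{equation}
  \label{eq:sparse}
  \sum_{b\in E}w_{vb}\le\max_bw_{vb}+3\eta\qquad\text{for every row }v\,.
\end{equation}

\head{Proof} Sort the entries of row $v$ as
$w_{(1)}\ge w_{(2)}\ge\cdots$, continued by zeros.  Call the column in
position $j$ negligible for $v$ if $w_{(j)}<\eta/(2j^2)$.  The
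negligible columns have total weight less than $\eta$.  Let $L_{v,m}$ be
the set of non-negligible columns among the first $m$, for $m$ up to the
number of columns.

Choose one column from each group, uniformly and independently, to form
$E$.  Let $\mathcal B_{v,m}$ be the event $|E\cap L_{v,m}|>1+\eta m$.
If none of these events holds, the non-negligible columns of $E$ have
weight
\[
  \sum_m\big(w_{(m)}-w_{(m+1)}\big)\,|E\cap L_{v,m}|
  \le w_{(1)}+\eta\sum_mw_{(m)}\le w_{(1)}+2\eta
\]
in row $v$, which gives~(\ref{eq:sparse}).

It remains to verify~(\ref{eq:LLL}).  The event $\mathcal B_{v,m}$
requires at least $j_m=\lfloor\eta m\rfloor+2$ chosen columns among at
most $m$.  Since $j_m\ge\eta m$,
\[
  \Pr(\mathcal B_{v,m})\le\binom m{j_m}D^{-j_m}
  \le\Big(\frac e{\eta D}\Big)^{j_m}.
\]
Assign to this event the number $x_m=(2e/(\eta D))^{j_m}$, with
$D\ge4e/\eta$ so that $x_m\le1/4$.

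A column in $L_{v,m}$ has $w_{vb}\ge\eta/(2m^2)$.  For a given $m$, it
therefore lies in $L_{v,m}$ for at most $6m^2/\eta$ rows.  The numbers
assigned to all events involving a given group thus sum to at most
\[
  \Delta=\sum_{m\ge1}\frac{6Dm^2}\eta\,x_m
  \le\frac{24e^2}{\eta^3D}\sum_{m\ge1}m^2\,2^{-\lfloor\eta m\rfloor}\,.
\]
Choose $D$, depending only on $\eta$, so that $2\Delta\le\eta\ln2$.
The event $\mathcal B_{v,m}$ involves at most $m$ groups, so the product
in~(\ref{eq:LLL}) is at least $e^{-2m\Delta}\ge2^{-j_m}$.  This
proves~(\ref{eq:LLL}).  There are polynomially many events, so the
expected running time is polynomial.  \QED

We now fix constants that depend only on $\theta$.  Choose $\delta>0$
and a positive integer $\ell$, and define $\eta$ and $r_0$, by
\begin{equation}
  \label{eq:constants}
  \tfrac12+2\delta<\frac1\theta\,,\qquad 4\cdot2^{-\ell}\le\delta^2\,,
  \qquad\eta=2^{-2\ell-14}\,,\qquad r_0=\frac{2D}\eta\,,
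\end{equation}
with $D$ as in Lemma~3.  A selection $S$ is \emph{good} for a
measurement projector $\Pi$ if
\begin{align}
  \|\Pi_{SS}\|&\le\tfrac12+\delta\,,\label{eq:G1}\\
  \sum_{a\in\text{block }i}\ \sum_{b\in S}\Pi_{ab}^2&\le8\eta r
  \qquad\text{for every }i\,.\label{eq:G2}
\end{align}
The first condition implies admissibility.  The second ensures that most
quadratures of every block are weakly coupled to $S$, which leaves room
for the next selection.  Selector forms of the Kadison--Singer theorem
are known~\cite{BL}.  The additional point of the next lemma is that
each selection is compatible with its predecessor.

\head{Lemma 4} Let $r\ge r_0$, let $\Pi\le\Pi'$ be measurement
projectors, and let $S$ be good for $\Pi$.  In expected polynomial time,
one can find a selection $S'$ that is good for $\Pi'$ and such that
every selection $R\subseteq S\cup S'$ obeys
$\|\Pi_{RR}\|\le\frac12+2\delta$.

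\head{Proof} We narrow down the indices in three steps.

\emph{Candidates.}  By~(\ref{eq:half}), at least $r$ indices $a$ in each
block have $\Pi'_{aa}\le1/2$.  By~(\ref{eq:G2}), at most $r/2$ indices
in the block have $\sum_{b\in S}\Pi_{ab}^2>16\eta$.  Each block
therefore contains at least $r/2\ge D/\eta$ indices with
\begin{equation}
  \label{eq:cand}
  \Pi'_{aa}\le\tfrac12\,,\qquad\sum_{b\in S}\Pi_{ab}^2\le16\eta\,.
\end{equation}
Keep $D/\eta$ of them as candidates, and divide these into $1/\eta$
groups of size $D$.

\emph{Short rows.}  Apply Lemma~3 with the candidates as columns and
with two kinds of rows.  Each candidate $a$ has a row with $w_{aa}=1$
and $w_{ab}=(\Pi'_{ab})^2$ for $b\ne a$.  Each block $i$ has a row with
entries
\[
  w_{ib}=\frac1{2r}\sum_{a\in\text{block }i}(\Pi'_{ab})^2
  \le\frac1{2r}\le\eta\,.
\]
The rows of $\Pi'$ have Euclidean norm at most one, so the hypotheses on
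row and column sums hold.  We obtain a set $E$ with exactly $1/\eta$
indices in each block.  The rows of the first kind give
\begin{equation}
  \label{eq:short}
  \sum_{b\in E,\ b\ne a}(\Pi'_{ab})^2\le3\eta\qquad\text{for }a\in E\,.
\end{equation}
The rows of the second kind have weight at most $4\eta$ on $E$.  Hence
every selection contained in $E$ obeys~(\ref{eq:G2}) for $\Pi'$.

\emph{Small norm.}  Let $M$ be $\Pi'_{EE}$ with its diagonal set to
zero.  It is a difference of two positive contractions, so
$\|M\|\le1$.  For $b\in E$ lying in block $i$, define
\[
  v_b=\big(M_{E\{b\}},\ \Pi_{S\{b\}},\ \sqrt\eta\,e_i\big)
  \in\mathbb R^E\oplus\mathbb R^S\oplus\mathbb R^n\,.
\]
For $F\subseteq E$, write $A(F)=\sum_{b\in F}v_bv_b^T$.
By~(\ref{eq:cand}) and~(\ref{eq:short}), $|v_b|^2\le20\eta$.  The Gram
matrix of the $v_b$ is a sum of three matrices of norm at most one, so
$\|A(E)\|\le3$.

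For any $F\subseteq E$, apply~(\ref{eq:KS}) to the matrices
$H_b=v_bv_b^T$ with $b\in F$.  Since $\|\sum H_b^2\|\le60\eta$ and
$13\sqrt{60}<101$, we obtain signs with
$\|\sum\sigma_bH_b\|\le102\sqrt\eta$.  The spare $\sqrt\eta$ covers
rounding the $v_b$ to rational vectors, with inverse-polynomial
accuracy, before the algorithm is called.  The indices with sign $+1$
form a set $F'$ with $\|A(F')-A(F)/2\|\le51\sqrt\eta$.

Start from $E$ and halve in this way $\ell$ times.  The errors sum
geometrically, so the final set $F$ obeys
\begin{equation}
  \label{eq:halved}
  \|A(F)-2^{-\ell}A(E)\|\le102\sqrt\eta<2^{-\ell}\,.
\end{equation}
The diagonal entry of $A(E)$ in the direction $(0,0,e_i)$ is $1$.  That
of $A(F)$ is $\eta$ times the number of indices of $F$ in block $i$.
By~(\ref{eq:halved}) this number is positive, so $F$ contains a
selection $S'$.

Eq.~(\ref{eq:halved}) also gives $\|A(S')\|\le4\cdot2^{-\ell}\le\delta^2$.
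The matrix with columns $v_b$, $b\in S'$, thus has norm at most
$\delta$, and so do its submatrices:
\[
  \|M_{S'S'}\|\le\delta\,,\qquad\|\Pi_{SS'}\|\le\delta\,.
\]
The first bound and~(\ref{eq:cand}) give~(\ref{eq:G1}) for $\Pi'$.
Hence $S'$ is good for $\Pi'$.

Finally, split $R$ into disjoint parts $R_1\subseteq S$ and
$R_2\subseteq S'$.  Both $\Pi_{R_1R_1}$ and $\Pi_{R_2R_2}$ have norm at
most $\frac12+\delta$, the latter because $0\le\Pi\le\Pi'$.  The
off-diagonal block $\Pi_{R_1R_2}$ has norm at most $\delta$.  Therefore
$\|\Pi_{RR}\|\le\frac12+2\delta$.  \QED

\section{Classical Simulation Beyond Wigner Positivity}

Lemmas~2 and~4 now combine to give the main result.

\head{Theorem 1} For each $1<\theta<2$ there is a constant $r_0$ such
that the following holds for all $r\ge r_0$ and $0<s\le1$.  Consider any
Gaussian semigroup process, with arbitrary feedforward, whose inputs are
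Gaussian states and any number of samplable $(s,\theta)$-positive states
of $r$ modes.  Its measurement record can be sampled \emph{exactly} by a
classical algorithm in expected polynomial time.

\head{Proof} The Gaussian inputs are prepared from vacuum blocks as part
of the process.  After $t$ rounds, the simulator holds a record
$y\in\mathbb R^t$, a selection $S$ that is good for $\Pi_t=U_t^TU_t$,
and a point $h\in\mathbb R^{2rn}$.

Selections are computed from the record and from an independent source
of random bits, without reference to $h$.  We condition on those bits,
so that every selection is a function of the record.  We maintain the
invariant that $(h,y)$ has the joint law
\begin{equation}
  \label{eq:invariant}
  \mu_S(dh)\,\gamma_{\Gamma(U_t,S)}(y-U_th)\,dy\,,
\end{equation}
where $U_t$ and $S$ are evaluated at $y$.  At $t=0$ we have $\Pi_0=0$,
so any selection is good, and we draw $h$ from $\mu_S$.  Each round has
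three steps.

(i) \emph{Select.}  Run the controller on $y$ to obtain $U_{t+1}$.  Apply
Lemma~4 to $\Pi_t\le\Pi_{t+1}$ and $S$ to obtain $S'$.

(ii) \emph{Change the ordering.}  Pass from $S$ to $S'$ one block at a
time.  By Lemma~4 and~(\ref{eq:constants}), every selection on the way
is admissible for $U_t$.  Suppose that $R$ changes to $R'$ by replacing
$a$ with $a'$ in block $i$.  Put $w=y-\sum_{j\ne i}U_t^{(j)}h_j$,
discard $h_i$, and draw a new $h_i$ from the measure proportional to
\[
  \mu_{a'}(dh_i)\,\gamma_{\Gamma(U_t,R')}\big(w-U_t^{(i)}h_i\big)\,.
\]
This is possible because the input is samplable.
By~(\ref{eq:switch}), the laws~(\ref{eq:invariant}) for $R$ and $R'$
have the same marginal on $y$ and the remaining $h_j$.  The new $h_i$ is
drawn from its conditional law under $R'$.  The invariant therefore
holds for $R'$, and after at most $n$ changes it holds for $S'$.

(iii) \emph{Measure.}  Since $S'$ is good for $\Pi_{t+1}$, the matrix
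$\Gamma(U_{t+1},S')$ is positive definite.  Its leading $t\times t$
block is $\Gamma(U_t,S')$.  Take the normal distribution with mean
$U_{t+1}h$ and covariance $\Gamma(U_{t+1},S')$, and condition its first
$t$ coordinates to equal $y$.  Draw $y_{t+1}$ as its last coordinate.
The invariant now holds at time $t+1$, with the selection $S'$.

After round $T$, integrate~(\ref{eq:invariant}) over $h$.
By~(\ref{eq:rep}), the record has density $f_{U_T(y)}(y)$, which is its
quantum distribution.  There are at most $rn$ rounds.  Each uses one
call to Lemma~4, at most $n$ single-block samples, and linear algebra in
dimension $O(rn)$.  \QED

Lemma~1 supplies Wigner-negative inputs for this theorem.

\head{Corollary} Take $\theta=3/2$ and $r=r_0$.  The fixed finite-energy
state $\rho_{r,\theta}$ has a Wigner function that is negative at the
origin.  Every Gaussian semigroup process on any number of its copies
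can be sampled exactly in expected polynomial time.
\medskip

For $N$ copies, the integral of the absolute value of the Wigner
function is $(\int|W|)^N$, which grows exponentially.  The state is also
contextual~\cite{BCE}.  There is no conflict with the simulation,
because the distribution of $h$ depends on which measurements are made.

The constant $r_0$ is very large, and we have not tried to optimize it.
Its size comes from computing the selections efficiently and from
connecting them.  If one selection suffices and may be supplied as
advice, two modes are enough.

To show this we use two further results.  Let $v_i$ be independent
random vectors of finite support, and put $X_i=\mathbb E\,v_iv_i^T$.
Marcus, Spielman and Srivastava~\cite{MSS} show that, for some outcome,
$\|\sum_iv_iv_i^T\|$ is at most the largest root of the mixed
characteristic polynomial of the $X_i$.  Suppose that $\sum_iX_i\le I$,
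and that each $X_i$ has rank at most $d$ and trace at most
$\varepsilon\le(d-1)^2/d$.  Xu, Xu and Zhu~\cite[Theorem~1.9]{XXZ} show
that this root is then at most
\begin{equation}
  \label{eq:XXZ}
  \Big(\sqrt{1-\varepsilon/(d-1)}+\sqrt\varepsilon\Big)^2.
\end{equation}

\head{Theorem 2} Let $\theta=1.008$.  Consider any Gaussian semigroup
process on copies of the two-mode Wigner-negative state
$\rho_{2,\theta}$, with $2n$ modes including ancillas, in which
feedforward affects only displacements.  Given $2n$ bits of advice that
depend only on the process, its record can be sampled exactly in
expected polynomial time.

\head{Proof} Displacements do not change the vectors $u_t$, so $U=U_T$
is independent of the record.  Let $v_i=2Ue_a$, with $a$ uniform among
the four indices of block $i$.  Then $X_i=U^{(i)}(U^{(i)})^T$.  These
matrices sum to $I$, have rank at most $4$, and have trace at most $2$
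by~(\ref{eq:half}).  Eq.~(\ref{eq:XXZ}) with $d=4$ and $\varepsilon=2$
shows that some selection $S$ obeys
\[
  \|UP_SU^T\|\le\frac14\Big(\frac1{\sqrt3}+\sqrt2\Big)^2
  =\frac{7+2\sqrt6}{12}<0.992<\frac1\theta\,.
\]
This admissible selection is the advice.  Draw $h$ from $\mu_S$, and add
to $Uh$ a centred normal vector with covariance $\Gamma(U,S)$.  By
Lemmas~1 and~2, the result has density $f_U$.  \QED

\section{Conclusions}

The efficient simulation of the Gaussian semigroup, first proved for
Gaussian inputs~\cite{BSBN,Bar03} and later for Wigner-positive
inputs~\cite{ME,VWFE}, extends to physical states with Wigner
negativity.  The extension restricts neither the Gaussian operations nor
the number of copies.  If the state of the Corollary made Gaussian
optics universal with polynomial overhead, then all quantum computation
could be simulated classically in polynomial time in the model used
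here.  In this computational sense, its negativity and contextuality are
bound resources.

The result is one of principle.  The negativity of each copy is a very
small constant, the block size in Theorem~1 is a very large one, and we
have not analysed finite precision.  We also make no claim about
combining these inputs with arbitrary non-Gaussian Wigner-positive
states.  It remains open whether the two-mode state can be simulated
without advice and under general feedforward, and whether any
single-mode Wigner-negative state is bound.

\end{document}
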